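\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\title{A short proof that \textsc{Reduce-Construct} finds perfect matchings in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Reduce-Construct} is a version of the first matching algorithm of Karp and Sipser. Anastos showed that it finds a (near) perfect matching in linear time in random regular graphs, and more generally in random graphs with a dominant degree sequence. We give a shorter, self-contained proof under a weaker hypothesis. In place of the system of inequalities that defines dominance we follow a single inequality: the variance of the degrees is at most twice the amount by which their mean exceeds three.
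\end{abstract}

\section{Introduction}

A matching in a graph on $n$ vertices is \emph{(near) perfect} if it has $\lfloor n/2\rfloor$ edges. The algorithm of Micali and Vazirani \cite{MV} finds a maximum matching of any graph in $O(|E||V|^{1/2})$ time, and a recent preprint \cite{OA} gives a randomized algorithm that takes $(|V|+|E|)^{1+o(1)}$ time. For sparse random graphs one can ask for linear time.

Karp and Sipser \cite{KS} proposed an algorithm that contracts vertices of degree two and, when no vertex of small degree is left, discards an edge at a vertex of maximum degree. Anastos and Frieze \cite{AF} adapted it into \textsc{Reduce-Construct} and analyzed it on random graphs with degrees 3 and 4. Anastos \cite{A} went on to treat regular graphs of any fixed degree (see also \cite{AF2}), and in fact all dominant degree sequences. A sequence with $n_j$ terms equal to $j$, for $3\le j\le k$, is \emph{dominant} if
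\[
n_j\ \ge\ 1.17\,n_{j-1}-(\log^2n-k)\,n^{0.8}/2^j\qquad\text{for all }3<j\le k .
\]

We prove the following. Here $\tO$ hides powers of $\log n$, and the probability is over both the graph and the algorithm.

\begin{thm}\label{main}
Fix $k\ge3$. Let $\bd$ be a degree sequence of length $n$ with terms in $\{3,\dots,k\}$, mean $\bar d$ and variance $\sigma^2=\frac1n\sum_i(d(i)-\bar d)^2$. Assume that at least one of the following holds:
\[
\text{\rm(a) } k\le 7,\qquad\text{\rm(b) }\sigma^2\le2(\bar d-3),\qquad\text{\rm(c) }\bd\text{ is dominant}.
\]
Let $G$ be the configuration multigraph with degree sequence $\bd$, conditioned to have no loops. Then with probability $1-\tO(n^{-2/3})$ \textsc{Reduce-Construct} finds a (near) perfect matching of $G$ in $O(n)$ time.
\end{thm}

Case (c) contains the main theorem of \cite{A}, where the failure probability is $o(n^{-1/2})$. Case (a) is also treated there. Regular sequences satisfy (b) trivially, and we will see that (c) implies (b) when $k\ge8$ and $n$ is large.

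\begin{cor}
Under the same assumptions a maximum matching of $G$ can be found in $O(n)$ expected time.
\end{cor}
\begin{proof}
Run \textsc{Reduce-Construct} for the time allowed by Theorem \ref{main}. If it has not succeeded, use \cite{MV}. This adds $\tO(n^{-2/3}\cdot n^{3/2})=o(n)$ to the expected time.
\end{proof}

Since $G$ is simple with probability bounded away from zero \cite{Bol}, both statements also hold for uniformly random simple graphs.

The proof in \cite{A} is an induction on $k$ in which all the dominance inequalities are maintained at once. It needs one argument for the top inequality, another for the lower ones and a third for $k\in\{5,6,7\}$, and it then appeals to \cite{AF} for degrees 3 and 4. We maintain only (b), by means of one quadratic potential. The degrees are then controlled by a single drift argument from the first step to the last, with no induction. The argument ends at a nearly cubic graph, for which Tutte's condition is easy to check.

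No result of \cite{A} or \cite{AF} is used, but several ideas are theirs. The grouping of steps into hyperactions, the use of the excess, and the observation that mistakes need two short cycles close together come from \cite{AF}. Lowering the maximum degree in stages, and comparing the decay of the excess with that of the whole graph, come from \cite{A}.

From now on $n$ is large, constants may depend on $k$, and w.h.p.\ means with probability $1-\tO(n^{-2/3})$.

\section{Mechanics of the proof}

In the configuration model \cite{Bol} vertex $i$ owns $d(i)$ \emph{points}, and the edges are the pairs of a uniformly random pairing of all the points. Thus $G$ is a uniformly random loopless pairing. We recall the algorithm from \cite{AF}.

\medskip\noindent\textbf{Algorithm} \textsc{Reduce} repeatedly performs the first action on this list that is available.
\begin{enumerate}
\item Delete a vertex of degree 0.
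\item Delete a random vertex of degree 1 together with its neighbor.
\item \emph{Contraction.} Merge a random vertex of degree 2 with its neighbors, and delete the edges inside the merged set.
\item \emph{Max-edge removal.} Choose a random vertex $v$ of maximum degree and delete a random edge $uv$ at $v$. If $u$ now has degree 2 and both its edges lead to one vertex $x$, merge $u,v,x$ in the same way (\emph{auto correction}).
\end{enumerate}
In a cubic graph the last test could also be applied to $v$. Our proof covers both conventions.

A contraction is \emph{proper} if it merges three distinct vertices. An auto correction with $x\ne v$ also counts as a proper contraction, since it amounts to deleting a copy of $ux$ instead of $uv$ and then contracting $u$.

As in \cite{AF}, \textsc{Reduce} is halted at the first graph that has at most $2n^{2/3}$ vertices, all of degree 3 or 4. A maximum matching of that graph is found by \cite{MV}, which takes $O(n)$ time.

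\medskip\noindent\textbf{Algorithm} \textsc{Construct} then undoes the actions in reverse order. When a proper contraction of $u$ with neighbors $x,y$ is undone, the matching covers at most one of $x,y$, and $u$ is matched to an uncovered one. This does not change the number of unmatched vertices. Only proper contractions and max-edge removals will concern us.

\subsection{Grouping the actions of \textsc{Reduce}}

A \emph{hyperaction} is a max-edge removal together with all the actions that precede the next one. Let $\G_i$ be the graph after $i$ hyperactions, so $\G_0=G$, and let $\G_\tau$ be the graph at which \textsc{Reduce} is halted.

A hyperaction is \emph{plain} if each end of $uv$ that drops to degree 2 is contracted, nothing else happens, and the deleted edges form a tree. It is \emph{good} if it is plain, or if $d(v)\ge4$, the removal is followed only by at most two proper contractions, and at most six edges are deleted in all. Otherwise it is \emph{bad}. The \emph{history} records the choices of the algorithm and the pairs it has deleted.

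\begin{lem}\label{uniform}
Given any history of $i$ good hyperactions, $\G_i$ is a uniformly random loopless pairing of its points.
\end{lem}
\begin{proof}
The course of a good hyperaction depends only on degrees and on pairs that it deletes. (The auto correction test looks at two edges that are then deleted, whatever its outcome.) The only constraint on the surviving pairs is that none lies inside a vertex of the new graph. Every pairing with this property yields the given history with the same probability.
\end{proof}

\subsection{The excess and the variance}\label{pot}

Give each vertex $x$ the \emph{weight} $w(x)=d(x)-2$. Weights add under the contractions of a plain hyperaction. For a graph with $N$ vertices and largest weight $M$ put
\[
W=\sum_xw(x)=2(|E|-N),\qquad X_a=\sum_x(w(x)-a)_+ .
\]
We call $X_a$ the \emph{excess} over $a$. A subscript $i$ on $N$, $M$ or $W$ refers to $\G_i$. The \emph{cap} at time $i$ is
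\[
K=\max\bigl\{2,\ \min_{j\le i}M_j\bigr\}.
\]
It never increases, and $M\ge K$ whenever $K\ge3$. Let
\[
q(z)=z^2-(z-K)_+(z-K+1).
\]
This is $z^2$ for $z\le K$, continued linearly with slope $2K-1$. For small constants $\eps,\theta>0$ we follow three potentials:
\begin{align*}
\Phi_1&=X_K,\\
\Phi_2&=\sum_xq(w(x))-\frac{W^2}N-2(W-N),\\
\Phi_3&=X_{K-1}+(K-2-\eps)W-kW(W/W_0)^\theta .
\end{align*}
The second is needed only while $K\ge6$, and we set $\Phi_2=-\infty$ when $K\le5$.

We will show that none of them rises much above zero. For $\Phi_1$ this says that the weights essentially respect the cap. For $\Phi_2$ it says that (b) persists: if $M\le K$, then $\Phi_2/N$ is $\sigma^2-2(\bar d-3)$ for the current degrees. For $\Phi_3$ it says that, as $W/W_0\to0$, the cap falls to 2 and the graph becomes nearly cubic.

Under (a) or (b) all three potentials are at most 0 at time 0. Moreover, \emph{lowering the cap does not increase any of them}. Indeed, when the cap drops to $K'$ all weights are at most $K'$. So $\Phi_1$ and the sum in $\Phi_2$ are unaffected, and in $\Phi_3$ we have $X_{K'-1}\le W$.

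\subsection{Proof of Theorem \ref{main}}

The theorem follows from three lemmas.

\begin{lem}\label{dominant}
If $k\ge8$ and $n$ is large, then {\rm(c)} implies {\rm(b)}.
\end{lem}

\begin{lem}\label{reduce}
Assume {\rm(a)} or {\rm(b)}, and fix $\eps>0$. Then w.h.p.\ \textsc{Reduce} halts after good hyperactions only, $N_\tau\ge n^{2/3}$, and at most $\eps N_\tau$ vertices of $\G_\tau$ have degree 4. Also, w.h.p.\ \textsc{Reduce} and \textsc{Construct} take $O(n)$ time.
\end{lem}

\begin{lem}\label{match}
There is an $\eps>0$ with the following property. A uniformly random loopless pairing on $N$ vertices of degree 3 or 4, at most $\eps N$ of which have degree 4, has a (near) perfect matching with probability $1-O(1/N)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dominant} we may assume (a) or (b). Apply Lemma \ref{reduce} with the $\eps$ of Lemma \ref{match}, and condition on a history up to time $\tau$ as in its first assertion. By Lemmas \ref{uniform} and \ref{match}, $\G_\tau$ has a (near) perfect matching with probability $1-O(n^{-2/3})$, and \cite{MV} finds one in $O(n)$ time. All contractions were proper, so \textsc{Construct} turns it into a (near) perfect matching of $G$.
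\end{proof}

\subsection{Overview}

In Section \ref{prelim} we compute the expected effect of a hyperaction and prove the moment inequalities on which the argument rests (Lemma \ref{moments}). Lemmas \ref{reduce} and \ref{match} are proved in Sections \ref{sreduce} and \ref{smatch}. Lemma \ref{dominant} does not involve the algorithm, and is proved in Appendix \ref{app}.

\section{Notation and preliminary results}\label{prelim}

\subsection{Notation}

In this section and the next we assume (a) or (b), and we let \textsc{Reduce} continue past time $\tau$. Put $L=\lceil\log^2n\rceil$. Let $T$ be the first time $i$ at which
\begin{itemize}
\item $N_i<n^{2/3}$, or
\item the $i$th hyperaction was bad, or
\item some potential has been positive at each of the times $i-L+1,\dots,i$.
\end{itemize}

A good hyperaction involves $O(1)$ vertices and lowers $W$ by at least 2 and at most $O(1)$. In particular $T\le kn$. It also changes $\sum_xf(w(x))$ by $O(1)$ whenever $f(z)=cz+O(1)$ for a constant $c$. Hence before time $T$ we have $\Phi_1=O(L)$, the maximum degree is $O(L)$, and $N\le W=O(N)$. It follows that, with the cap held fixed, a good hyperaction changes each potential by at most a constant $b$. Therefore
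\begin{equation}\label{small}
\Phi_1,\Phi_2,\Phi_3\le bL\qquad\text{at all times }i<T.
\end{equation}
The \emph{drift} $D[\,\cdot\,]$ of a quantity is its expected change in the next hyperaction given the history. Here the cap is held fixed, and the change is counted as 0 if the hyperaction is bad.

For a random variable $\xi$ on $\{1,\dots,K\}$ with mean $m$, define $\eta$ by
\[
\pr(\eta=j)=\frac{j+2}{m+2}\,\pr(\xi=j),
\]
let $\eta_1,\eta_2$ be independent copies of $\eta$, and put
\[
p=\pr(\eta=1),\qquad \mu=\E\eta=m+\frac{\Var\xi}{m+2},\qquad g_a=\frac pa\bigl(\E\min(\eta,a)\bigr)^2 .
\]
When a graph $\G_i$ with $i<T$ is under discussion, $\xi$ is $\min(w(x),K)$ for a uniformly random vertex $x$. By \eqref{small} the truncation affects only $O(L)$ points. So the law of $\eta$ is within total variation distance $\tO(1/N)$ of the law of the weight at a uniformly random point, and
\begin{equation}\label{approx}
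W/N=m+o(1),\qquad \Phi_2/N=\Var\xi-2(m-1)+o(1)\quad\text{if }K\ge6.
\end{equation}

\subsection{Preliminary results}

We begin with a standard switching. In a uniformly random loopless pairing with $s$ points and maximum degree $\Delta$,
\begin{equation}\label{switch}
\pr(\text{two given points }\alpha,\beta\text{ are paired})\le\frac1{s-2\Delta}.
\end{equation}
Indeed, a pairing that contains $\alpha\beta$ has at least $s-2\Delta$ ordered pairs $\alpha'\beta'$ such that $\beta'$ is not at the vertex of $\alpha$ and $\alpha'$ is not at the vertex of $\beta$. Replacing $\alpha\beta,\alpha'\beta'$ by $\alpha\beta',\alpha'\beta$ gives a loopless pairing, from which the original and $\alpha'\beta'$ can be recovered.

The same bound applies to the remaining points after some pairs have been exposed. So if we expose the partners of $O(1)$ points of $\G_i$, $i<T$, one at a time, the weights we find are within total variation distance $\tO(1/N)$ of independent copies of $\eta$.

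\begin{lem}\label{local}
Let $i<T$. Given the history, the next hyperaction
\begin{itemize}
\item[\rm(i)] is plain with probability $1-\tO(1/N)$;
\item[\rm(ii)] is good with probability $1-\tO(1/N^2)$, if $\G_i$ is not cubic;
\item[\rm(iii)] is good and produces a cubic graph with probability $\tO(1/N)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $uv$ be the removed edge. By \eqref{switch}, for fixed $r$ and $j$ the expected number of subgraphs that contain $v$ and have $r$ vertices and $j$ edges is $\tO(N^{r-1-j})$.

(i) Take $u$, $v$ and the neighbors of those of $u,v$ that have degree 3. These are at most six vertices, and they induce a connected graph. With probability $1-\tO(1/N)$ it is a tree. Each contraction then creates a vertex of degree at least 4, and the hyperaction is plain.

(ii) With probability $1-\tO(1/N^2)$,
\begin{itemize}
\item[$(*)$] no set of at most six vertices that contains $v$ spans more edges than vertices.
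\end{itemize}
Assume this. The removal leaves $d(v)\ge3$, so we may suppose that $u$ drops to degree 2. By $(*)$ its two remaining edges do not both lead to $v$. So the first contraction, ordinary or auto correction, is proper.

Contractions do not change the degrees of other vertices. Suppose that a set $U\ni u$ of at most five vertices of $\G_i$ has been merged. By $(*)$, applied to $U\cup\{v\}$, it spans $e(U)\le|U|$ edges of $\G_i$. So the new vertex has degree at least
\[
3|U|-2e(U)-1\ge|U|-1 .
\]
The hyperaction therefore ends after the first contraction, unless $|U|=e(U)=3$ and the new vertex has degree 2. In that case its two neighbors are distinct, again by $(*)$. The second contraction is then proper, and gives $|U|=5$ and degree at least 4. All deleted edges lie in $U\cup\{v\}$, so there are at most six.

(iii) A plain hyperaction produces a cubic graph only if $u$ and $v$ have degree 4 and all other vertices have degree 3. This has probability $O(1/N)$ by \eqref{switch}. Now use (i).
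\end{proof}

\begin{lem}\label{drift}
Let $i<T$ and $M\ge2$. Let $f$ be a fixed function with $f(0)=0$ and $f(z)=cz+O(1)$, and write $\nabla f(z)=f(z)-f(z-1)$. Then
\[
D\Bigl[\sum_xf(w(x))\Bigr]=-\nabla f(M)-\E\nabla f(\eta)+p\,\E\bigl[f(\eta_1+\eta_2)-f(\eta_1)-f(\eta_2)\bigr]+o(1).
\]
In particular $D[W]=-2+o(1)$, $D[N]=-2p+o(1)$, and
\begin{equation}\label{excess}
D[X_a]\le-1-\pr(\eta>a)+g_a+o(1)\qquad\text{if }1\le a\le K\text{ and }a<M.
\end{equation}
\end{lem}
\begin{proof}
In a plain hyperaction $v$ and $u$ each lose one unit of weight. If $u$ had weight 1, then it disappears, and its other two neighbors are replaced by one vertex that carries the sum of their weights. The weights of $u$ and of these neighbors behave as $\eta,\eta_1,\eta_2$, up to an error $\tO(1/N)$ in total variation. All the changes are bounded, so Lemma \ref{local}(i) gives the formula.

For $W$ and $N$ take $f(z)=z$ and $f(z)=\min(z,1)$. For $X_a$ take $f(z)=(z-a)_+$. With $y_j=\min(\eta_j,a)$ the expression in square brackets is $(y_1+y_2-a)_+$. This is at most $y_1y_2/a$, because $(a-y_1)(a-y_2)\ge0$.
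\end{proof}

By \eqref{excess}, a positive excess over $a$ tends to shrink if $g_a<1$. The next lemma shows that this is automatic for $2\le a\le5$ and follows from the variance bound for $a\ge6$. Its last part will show that the variance bound sustains itself.

\begin{lem}\label{moments}
Let $\xi$ be any random variable on $\{1,\dots,K\}$.
\begin{itemize}
\item[\rm(i)] If $2\le a\le5$, then $g_a\le\dfrac{4a^2}{27(a-1)}<1$.
\item[\rm(ii)] If $\Var\xi\le2(m-1)$ and $a\ge6$, then $g_a<1$.
\item[\rm(iii)] If $\Var\xi=2(m-1)$ and $K\ge6$, then
\[
H:=6+4m-2K-2\mu+p\bigl(\E q(\eta_1+\eta_2)-2\E\eta^2-2m^2-4\bigr)<0 .
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) We have $\E\min(\eta,a)\le a-(a-1)p$. The AM--GM inequality gives
\[
2(a-1)p\cdot\bigl(a-(a-1)p\bigr)^2\le(2a/3)^3 .
\]

(ii) Cantelli's inequality states that $\pr(\xi\le m-\lambda)\le\Var\xi/(\Var\xi+\lambda^2)$ for $\lambda>0$. With $\lambda=m-1$ it gives $\pr(\xi=1)\le2/(m+1)$, which is also true if $m=1$. Hence
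\begin{equation}\label{pmu}
p\le\frac6{(m+1)(m+2)},\qquad\gamma:=\mu-m\le\frac{2(m-1)}{m+2}.
\end{equation}
If $m\ge5$, then $\mu<m+2$ and $g_a\le p\mu<1$. If $m\le5$, then $\mu^2\le(m+\frac87)^2<(m+1)(m+2)$ and $g_a\le p\mu^2/6<1$.

(iii) Now \eqref{pmu} holds with equality for $\gamma$. Write $K=m+2+t$. As in the Bhatia--Davis inequality \cite{BD},
\[
0\le\E(K-\xi)(\xi-1)=(K-m)(m-1)-\Var\xi=t(m-1).
\]
So $t\ge0$ (if $m=1$, then $t=K-3$). Moreover $t=0$ forces $\xi\in\{1,K\}$ with $m<K$, and hence $p>0$. Since $K\ge6$ we also have $t\ge4-m$, so
\begin{equation}\label{first}
6+4m-2K-2\mu=2\Bigl(\frac{4-m}{m+2}-t\Bigr)\le-2t\,\frac{m+1}{m+2}.
\end{equation}
Next, for every $z$,
\[
q(z)\le z^2-(2m-1)(z-K)+(m-1)^2 .
\]
This is clear for $z\le K$, and for $z\ge K$ the difference of the two sides is $(z-K-m+1)^2$. So the bracket that multiplies $p$ in $H$ is at most
\begin{align*}
&2\mu^2-(2m-1)(2\mu-K)+(m-1)^2-2m^2-4\\
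&\qquad=(2m-1)t+2\gamma(1+\gamma)-m^2+3m-5\\
&\qquad\le(2m-1)t-(m^2-5m+7)\ \le\ (2m-1)t-\tfrac34 .
\end{align*}
Here we used $2\gamma(1+\gamma)=12m(m-1)/(m+2)^2\le2(m-1)$, which holds as $(m+2)^2\ge8m$. Together with \eqref{first} this gives
\[
H\le-t\Bigl(2\,\frac{m+1}{m+2}-(2m-1)p\Bigr)-\frac34\,p .
\]
The expression in parentheses is nonnegative by \eqref{pmu}, because $(m+1)^2-3(2m-1)=(m-2)^2$. So $H<0$ if $p>0$. If $p=0$, then $t>0$ and again $H<0$.
\end{proof}

\section{Proof of Lemma \ref{reduce}}\label{sreduce}

It suffices to prove the lemma for $\eps<1/2$, with $3\eps N_\tau$ in place of $\eps N_\tau$.

\begin{lem}\label{negative}
There are constants $\theta,\delta>0$ such that, at every time $i<T$, each positive potential has drift at most $-\delta$.
\end{lem}
\begin{proof}
Suppose that $K\ge6$. By \eqref{small} and \eqref{approx} we have $\Var\xi\le2(m-1)+o(1)$, with equality up to $o(1)$ if $\Phi_2>0$. The laws on $\{1,\dots,K\}$ form a compact set, on which all the quantities in Lemma \ref{moments} are continuous. Hence there is a $\delta_0=\delta_0(k)>0$ such that, whatever the value of $K$,
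\[
g_a\le1-\delta_0\quad\text{for }2\le a\le K,\qquad\qquad H\le-\delta_0\quad\text{if }\Phi_2>0 .
\]

If $\Phi_1>0$, then $M>K$, and \eqref{excess} gives $D[\Phi_1]\le-\delta_0+o(1)$.

If $\Phi_2>0$, then $M\ge K\ge6$. Apply Lemma \ref{drift} to $q$, for which $\nabla q(z)=2\min(z,K)-1$. By Taylor's theorem $D[W^2/N]=-4m+2pm^2+o(1)$, and $D[2(W-N)]=-4+4p+o(1)$. Altogether $D[\Phi_2]=H+o(1)\le-\delta_0+o(1)$.

Finally let $\Phi_3>0$, and put $z=X_{K-1}/W$. If $K=2$, then $z>\eps$. So $M\ge K$ for every $K$, and \eqref{excess} applies with $a=K-1$. By \eqref{small} we have $k(W/W_0)^\theta=z+K-2-\eps+o(1)$, and therefore
\begin{align*}
D[\Phi_3]&=D[X_{K-1}]-2(K-2-\eps)+2(1+\theta)k(W/W_0)^\theta+o(1)\\
&\le\bigl(-1+g_{K-1}+2z-\pr(\eta=K)\bigr)+2k\theta+o(1).
\end{align*}
There are $zW-O(L)$ vertices of weight $K$, and $W+2N\le3W$ points in all. Thus $z\le1/K+o(1)$ and $\pr(\eta=K)\ge(K+2)z/3-o(1)$. Up to $o(1)$, the expression in large parentheses is therefore at most
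\[
-\delta_0\ \text{ if }K\ge4,\qquad-1+\tfrac{16}{27}+\tfrac19\ \text{ if }K=3,\qquad-\tfrac23z<-\tfrac23\eps\ \text{ if }K=2 .
\]
In the last case we used $g_1=p=1-\pr(\eta=2)$. It remains to take $\theta$ small enough.
\end{proof}

\begin{lem}\label{control}
W.h.p.\ only the first of the three conditions that define $T$ holds at time $T$.
\end{lem}
\begin{proof}
By Lemma \ref{local}(i), the first hyperaction is bad with probability $\tO(1/n)$. Any later bad hyperaction is applied either to a graph that is not cubic, or to a cubic graph produced by the preceding hyperaction. By Lemma \ref{local}, at a time $i<T$ the probability that the next hyperaction is bad in the first way, or the one after it in the second way, is $\tO(N_i^{-2})=\tO(W_i^{-2})$. The $W_i$ are distinct integers, all at least $n^{2/3}$, so these bounds sum to $\tO(n^{-2/3})$.

Now fix a potential $\Phi$. If $i<T$ and $\Phi>0$ at time $i$, let $\zeta_i$ be $\delta$ plus the next change of $\Phi$, counted as in the definition of the drift. Otherwise let $\zeta_i=0$. The $\zeta_i$ are bounded, and by Lemma \ref{negative} their conditional means are at most 0.

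Suppose that the first $T$ hyperactions are good and that $\Phi$ is positive at the times $j+1,\dots,j+L=T$. Then $\Phi\le0$ at time $j$, so $\Phi\le b$ at time $j+1$. Lowering the cap does not increase $\Phi$, so
\[
\zeta_{j+1}+\dots+\zeta_{j+L-1}\ge\delta(L-1)-b .
\]
For each $j$ this has probability $e^{-\Omega(L)}$ by the Azuma--Hoeffding inequality \cite{Az}. There are at most $kn$ values of $j$.
\end{proof}

Assume the conclusion of Lemma \ref{control}. There are $\Omega(n^{2/3})$ consecutive times $i<T$ with $N_i\le2n^{2/3}$. At each of them $W/W_0=o(1)$, so the bound $\Phi_3\le bL$ gives
\[
K-2+X_{K-1}/W\le\eps+o(1).
\]
Thus $K=2$ and $X_1\le(\eps+o(1))W$ at these times. At one of the first $L$ of them $\Phi_1=X_2=0$, so all degrees are 3 or 4. Hence $\tau<T$. At time $\tau$ we have $W\le2N$, and the number of vertices of degree 4 is $X_1\le3\eps N$. This proves the first assertion of Lemma \ref{reduce}.

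For the running time, keep an array of the points of each vertex and an array of the vertices of each degree, with pointers to positions. A random choice or an edge deletion then takes constant time. A contraction takes time proportional to the sum of the degrees merged. This also pays for recording where each point came from, for undoing the contraction in \textsc{Construct}, and (amortized) for keeping track of the maximum degree.

So before time $T$ a good hyperaction costs $O(L)$, and it costs $O(1)$ if it is plain and merges no vertex of weight above $K$. By \eqref{switch} and Lemma \ref{local}(i), this last condition fails with probability $\tO(1/N_i)$. The expected total cost of the exceptions is therefore $\tO(\sum_{j\le kn}1/j)=\tO(1)$, and by Markov's inequality it is w.h.p.\ at most $n$. As $T\le kn$, the total time is w.h.p.\ $O(n)$. \qed

\section{Proof of Lemma \ref{match}}\label{smatch}

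Write $e(A)$ for the number of edges inside a vertex set $A$, and $\partial A$ for the number that leave it. We first show that for a small constant $\rho\le1/4$, and then $\eps$ small enough, the following hold with probability $1-O(1/N)$.
\begin{itemize}
\item[(P1)] If $|A|\le\rho N$, then $e(A)\le\frac76|A|$.
\item[(P2)] There are at most $\eps N$ cycles of length 2 or 3.
\item[(P3)] If $\rho N\le|A|\le(1-\rho)N$, then $40\eps N<\partial A<|E|-40\eps N$.
\end{itemize}
These are routine first moment bounds; compare \cite{Bol2}. A random pairing with bounded degrees is loopless with probability bounded away from zero \cite{Bol}, so we may drop that conditioning while proving them.

For (P1) put $j=a+1+\lfloor a/6\rfloor\le2a$. For an absolute constant $c$, the expected number of sets of size $a\le\rho N$ that span at least $j$ edges is at most
\[
\binom Na\frac{(4a)^{2j}}{j!}\,N^{-j}\le c^a\Bigl(\frac aN\Bigr)^{j-a}\le\frac aN\,c^a\rho^{\lfloor a/6\rfloor}.
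\]
This sums to $O(1/N)$ if $c^6\rho<1$. Property (P2) follows from Markov's inequality, since the expected number of such cycles is $O(1)$.

For (P3) fix $A$ with $|A|=xN$, and let $h$ be the binary entropy function. In the following counts we ignore factors $2^{\beta N}$, where $\beta\to0$ as $\eps\to0$, uniformly in $x$. Generate the pairing by listing the points in random order and joining positions $2j-1$ and $2j$. Write 1 for a point of $A$ and 0 for any other point. The resulting word is uniform among $2^{3Nh(x)}$ words. Call a pair \emph{mixed} if its two letters differ.

A word with at most $40\eps N$ mixed pairs is determined by those pairs and by which of the others read 11. There are at most $2^{3Nh(x)/2}$ such words. A word with at most $40\eps N$ unmixed pairs exists only if $x=\frac12+O(\eps)$, and then there are at most $2^{3N/2}$ of them, which is the same bound. So $A$ violates (P3) with probability at most $2^{-3Nh(x)/2}$. There are at most $2^{Nh(x)}$ sets of each size, and $h(x)\ge h(\rho)>0$. Hence (P3) fails with exponentially small probability if $\eps$ is small.

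\medskip
Now suppose that a loopless graph with our degrees satisfies (P1)--(P3) but has no (near) perfect matching. By the Tutte--Berge formula \cite{Be}, there is a vertex set $S$ whose deletion leaves $r\ge|S|+2$ odd components. Take $S$ maximal. Then every component is odd, since a vertex of an even one could be added to $S$. Let $B$ be a largest component, and call a component \emph{small} if it has at most $\rho N$ vertices.

Suppose first that $|B|\ge(1-\rho)N$, and let $A$ be the complement of $B$. A component $C\ne B$ meets at least $3|C|-e(C)\ge\frac76(|C|+1)$ edges. This is clear for $|C|=1$ and follows from (P1) for $|C|\ge3$. Summing over $C$ gives $e(A)\ge\frac76(|A|-|S|+r-1)>\frac76|A|$, contrary to (P1).

So $|B|<(1-\rho)N$. The degrees in $S$ sum to at most $3|S|+\eps N\le 3r+\eps N$, whence
\begin{equation}\label{tutte}
2e(S)+\sum_C(\partial C-3)\le\eps N .
\end{equation}
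For a small component, (P1) and $\partial C\ge3|C|-2e(C)$ show that $\partial C\ge3$. They also show that $\partial C-3\ge e(C)/30$ unless $|C|=e(C)=3$. Both claims are immediate for $|C|\in\{1,3\}$, and for $|C|\ge5$ we have $\partial C-3\ge\frac23|C|-3\ge|C|/15$.

Fewer than $1/\rho$ components are not small. If $B$ is one of them, then \eqref{tutte} gives $\partial B\le\eps N+3/\rho$, contrary to (P3). Otherwise all components are small, and \eqref{tutte} and (P2) give
\[
|E|-\partial S=e(S)+\sum_Ce(C)\le33\eps N .
\]
Then $\partial S\ge N$, so $N/4\le|S|\le3N/4$, and again (P3) is violated. \qed

\section{Conclusion}

The behavior of \textsc{Reduce} is governed by the first two moments of the degree sequence. The bound $\sigma^2\le2(\bar d-3)$ lets the max-edge removals keep pace with the contractions, and it persists for as long as it is needed. Our constants depend on $k$, so the argument does not cover $G_{n,m}$, the original setting of Karp and Sipser.

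\appendix
\section{Proof of Lemma \ref{dominant}}\label{app}

Let $\ell=k-3\ge5$ and $r=6/7$. Let $Z=k-d(i)$ for a uniformly random $i$, and put $\pi_j=\pr(Z=j)$. Condition (b) reads $\Var Z+2\E Z\le2\ell$. As $1.17>7/6$, dominance gives $\pi_{j+1}\le r\pi_j+o(1)$ for $0\le j<\ell$. By compactness it is enough to prove the strict inequality $\Var Z+2\E Z<2\ell$ for every law on $\{0,\dots,\ell\}$ such that $\pi_j/r^j$ is nonincreasing.

Define
\[
\kappa_\ell=\frac{\sum_{j\le\ell}j^2r^j}{\sum_{j\le\ell}jr^j}=13-\frac{\ell(\ell+1)}{7(7/6)^\ell-\ell-7}.
\]
The closed form comes from the identities $\sum_{j\le\ell}jr^j=42-6(\ell+7)r^\ell$ and $\sum_{j\le\ell}j(13-j)r^j=6\ell(\ell+1)r^\ell$, which follow by induction on $\ell$.

The terms $j(j-\kappa_\ell)r^j$ sum to zero and change sign once, from negative to positive. Weighting them by the nonincreasing factors $\pi_j/r^j$ therefore gives $\E Z^2\le\kappa_\ell\E Z$. Hence
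\[
\Var Z+2\E Z\le(\kappa_\ell+2)\E Z-(\E Z)^2\le(\kappa_\ell+2)^2/4 .
\]
It remains to check that $(\kappa_\ell+2)^2<8\ell$. For $\ell\ge29$ this follows from $\kappa_\ell<13$. Since $\kappa_\ell$ increases with $\ell$, the other values are covered by evaluating the closed form at the right end of each of eight ranges:
\[
\begin{array}{c|cccccccc}
\ell&5,6&7,8&9,10&11\text{--}13&14\text{--}16&17\text{--}19&20\text{--}24&25\text{--}28\\\hline
(\kappa_\ell+2)^2<&36&50&64&87&109&130&160&178\\
8\ell\ge&40&56&72&88&112&136&160&200
\end{array}
\]
This proves the lemma. \qed

\end{document}
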